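\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cN}{\check N}
\newcommand{\cn}{\check n}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

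\begin{document}

\title{Denseness of horospheres in higher rank without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Zariski dense discrete subgroup $\Ga$ of a connected semisimple real algebraic group $G$, and a minimal parabolic subgroup $P=MAN$. Landesberg and Oh proved that three conditions on a point $[g]$ of a $P^\circ$-minimal set $\E_0\subset\Ga\ba G$ are equivalent: $gP$ is a horospherical limit point; $[g]N$ is dense in $\E_0$; and $[g]NM$ is dense in the $P$-minimal set. We give a short proof of this theorem in its full generality. It quotes no mixing theorem and no non-arithmeticity theorem. Their place is taken by the Bruhat decomposition and a Taylor expansion at the identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a connected semisimple real algebraic group and $\Ga<G$ a Zariski dense discrete subgroup. We fix an Iwasawa decomposition $G=KAN$, and write $M$ for the centralizer of $A$ in $K$. Then $P=MAN$ is a minimal parabolic subgroup, with identity component $P^\circ=M^\circ AN$. Let $\fa^+\subset\fa=\log A$ be the closed Weyl chamber for which $\log N$ is the sum of the positive root spaces.

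Our subject is the right action of $N$ on $\Ga\ba G$. For cocompact lattices this action is minimal, by work of Hedlund \cite{He} and Veech \cite{Ve}, and for arbitrary lattices its orbit closures were described by Dani \cite{Da}. For other groups $\Ga$, denseness has to be measured inside a smaller set. By Benoist \cite{Be1}, the boundary $\F=G/P$ has a unique $\Ga$-minimal subset, the limit set $\La$. Accordingly,
\[
\E=\{[g]\in\Ga\ba G: gP\in\La\}
\]
is $P$-minimal, and lies in every non-empty closed $P$-invariant set. We fix a $P^\circ$-minimal subset $\E_0\subset\Ga\ba G$. The set $\E_0M$ is $P$-minimal, so $\E=\E_0M$, and $\E$ is the union of the $P^\circ$-minimal sets $\E_0m$, $m\in M$.

\subsection*{Horospherical limit points}
Let $\lambda:G\to\fa^+$ be the Jordan projection. The limit cone $\LL$ is the closure of $\R_{>0}\lambda(\Ga)$; its interior in $\fa$ is non-empty \cite{Be1}. Put $o=K\in G/K$. For $\xi=kP$ with $k\in K$, and for $\ga\in\Ga$, the Busemann vector $\beta_\xi(o,\ga o)\in\fa$ is determined by
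\begin{equation}\label{bus}
\ga^{-1}k\in K\exp(-\beta_\xi(o,\ga o))N.
\end{equation}

\begin{definition}[\cite{LO}]
A point $\xi\in\F$ is \emph{horospherical} if, for some sequence $\ga_j\in\Ga$, the vectors $\beta_\xi(o,\ga_jo)$ tend to infinity inside a closed cone contained in $\inte\LL\cup\{0\}$. The horospherical points of $\La$ are called horospherical limit points, and they form the set $\La_h$.
\end{definition}

\subsection*{Denseness of horospheres}
The purpose of this note is to give a short proof of the main theorem of \cite{LO}.

\begin{theorem}[Landesberg--Oh]\label{main}
For $[g]\in\E_0$, the following conditions are equivalent:
\begin{enumerate}
\item $gP\in\La_h$;
\item $\overline{[g]N}=\E_0$;
\item $\overline{[g]NM}=\E$.
\end{enumerate}
\end{theorem}

Since $\E_0$ is arbitrary, (1) and (3) are equivalent for every $[g]\in\E$. That equivalence was known earlier in rank one (Dal'bo \cite{Dal}) and for $\SL_d(\R)$ (Conze and Guivarc'h \cite{CG}). Maucourant and Schapira \cite{MS} treated $N$-orbits for $\SO^\circ(n,1)$.

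\subsection*{Directional horospherical points}
Given $u\in\inte\LL$, one calls $\xi$ \emph{$u$-horospherical} if some sequence $\beta_\xi(o,\ga_jo)$ tends to infinity within bounded distance of the ray $\R_{>0}u$. It is shown in \cite{LO} that this condition does not depend on $u$. We recover this fact along the way, in the following form.

\begin{theorem}\label{dir}
Let $\xi\in\F$ and $u\in\inte\LL$. Then $\xi$ is horospherical if and only if it is $u$-horospherical, if and only if all of $\fa$ lies within bounded distance of $\{\beta_\xi(o,\ga o):\ga\in\Ga\}$.
\end{theorem}

\subsection*{The proof and earlier work}
The proof in \cite{LO} obtains (3) from shadow estimates and Benoist's theorem that $\lambda(\Ga)$ generates a dense subgroup of $\fa$ \cite{Be2}. It obtains (2) from the topological mixing theorem of Chow and Sarkar \cite[Theorem 8.1]{CS}. The latter is deduced from local mixing of Bowen--Margulis--Sullivan measures for Anosov subgroups, which rests on symbolic coding, transfer operators and the work of Guivarc'h and Raugi \cite{GR}. None of these results is used here. Besides textbook Lie theory, we need only the two facts from \cite{Be1} recalled above, which already underlie the statement of Theorem \ref{main}.

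We keep two ideas of \cite{LO}: reducing to the horosphere through a periodic point, and steering the Busemann vector by powers of finitely many loxodromic elements. Section \ref{s:horo} carries out both by means of a single inclusion, \eqref{key}. Section \ref{s:per} replaces the rest of their argument. After a conjugation, the periodic point is $[e]$, and we study
\[
H=\overline{\Ga N}\cap AM .
\]
This set is a group, and it contains the $AM$-component of every element of $\Ga$ in the open Bruhat cell. A Taylor expansion then shows that $A\subset H$, and a dimension count shows that $M^\circ\subset H$.

These last two steps are a form of non-arithmeticity. The closest results of that kind are those of \cite{Be2,GR}, the dynamical proof of Benoist's theorem by Oh and Sarkar \cite{OS}, and the refinement by Grama, Quint and Xiao \cite{GQX}, whose cross ratios are built from the same Bruhat component. The group $H$ plays the role of Brin's transitivity group in Winter's work \cite{Wi}. Rescaling at a loxodromic fixed point in order to contradict Zariski density is a familiar device; see again \cite{Wi}. The minimal ideal argument in Lemma \ref{group} is the classical one of Numakura and Ellis \cite{El}.

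\section{Preliminaries}

As usual, $G$ is the identity component of the group of real points of a connected semisimple linear algebraic $\R$-group. We fix a Euclidean norm on $\fa$ and write $a_v=\exp v$ for $v\in\fa$. Let $\fn$ and $\check\fn$ be the sums of the positive and of the negative root spaces, so that $N=\exp\fn$, and put $\cN=\exp\check\fn$. The group $AM$ normalizes $N$ and $\cN$, and $A$ is central in $AM$.

\subsection*{The open Bruhat cell}
The set $\cN P$ is Zariski open in $G$. Each of its elements factors uniquely as
\[
g=\cn(g)\,b(g)\,n(g),\qquad \cn(g)\in\cN,\quad b(g)\in AM,\quad n(g)\in N,
\]
and the three factors are regular functions on $\cN P$; see \cite[\S 21]{Bo}.

\subsection*{Loxodromic elements}
An element $\ga$ is loxodromic if $u=\lambda(\ga)$ lies in $\inte\fa^+$. In that case
\begin{equation}\label{lox}
\ga=hzh^{-1},\qquad z=a_um,\qquad\text{for some } h\in G,\ m\in M.
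\end{equation}
As $k\to+\infty$, we have $z^k\cn z^{-k}\to e$, uniformly for $\cn$ in compact subsets of $\cN$. As $M$ is compact, $m^k\to e$ along some sequence $k\to+\infty$. Note that $\inte\LL\subset\inte\fa^+$. So, by the definition of $\LL$, the rays through Jordan projections of loxodromic elements of $\Ga$ are dense in $\inte\LL$.

\subsection*{Busemann vectors}
We first restate the definition of a horospherical point in terms of the set $\Ga gN\subset G$.

\begin{lemma}\label{dict}
Let $\xi=gP$. A set $S\subset\fa$ lies within bounded distance of $\{\beta_\xi(o,\ga o):\ga\in\Ga\}$ if and only if there is a compact $D\subset G$ with
\[
\Ga gN\cap Da_{-v}\neq\emptyset\quad\text{for all } v\in S.
\]
In particular, $\xi$ is horospherical if and only if this holds for $S=\{u_j\}$, for some sequence $u_j\to\infty$ such that $u_j/\|u_j\|$ converges to a point of $\inte\LL$.
\end{lemma}

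\begin{proof}
Write $g\in Ka_{v_0}N$. By \eqref{bus}, $\ga^{-1}g\in K\exp(v_0-\beta_\xi(o,\ga o))N$. Hence, for a compact $Q\subset\fa$, the set $\ga^{-1}gN$ meets $K(\exp Q)a_{-v}$ exactly when $v-\beta_\xi(o,\ga o)\in Q-v_0$. Every compact subset of $G$ lies in some $K(\exp Q)N$, and $A$ normalizes $N$. This gives the first assertion. The second follows by passing to subsequences, since a bounded perturbation does not change the limiting direction of a sequence tending to infinity.
\end{proof}

\subsection*{A rescaling lemma}
The next lemma lets us apply Zariski density to analytic functions.

\begin{lemma}\label{taylor}
Let $V$ be a finite-dimensional real vector space, and let $T,U\in\GL(V)$ commute. Assume that $T$ is diagonalizable with eigenvalues in $(0,1)$, and that $U$ lies in a compact subgroup. Let $E\subset V$ be Zariski dense, with $TU(E)\subset E$. If a real analytic function $f$, defined near $0$, vanishes at all points of $E$ near $0$, then $f=0$ near $0$.
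\end{lemma}

\begin{proof}
Use coordinates in which $T$ is diagonal, and let $\tau<1$ be its largest eigenvalue. Composition with $T$ multiplies each monomial by a positive number, which we call its weight. A monomial of degree $\ell$ has weight at most $\tau^\ell$.

Suppose that the Taylor series of $f$ is non-zero. Its monomials then have a largest weight $\rho$, and the terms of weight $\rho$ form a non-zero polynomial $f_0$. Choose $\ell$ with $\tau^\ell<\rho$. By Taylor's formula, $f(x)=f_0(x)+f_1(x)+O(\|x\|^\ell)$, where $f_1$ is a polynomial whose monomials have weight less than $\rho$. Therefore
\[
\rho^{-k}f(T^kx)\to f_0(x)\quad\text{as } k\to+\infty,
\]
uniformly on bounded sets. Now let $k\to+\infty$ along a sequence for which $U^k\to\mathrm{id}$. For $x\in E$, the points $T^kU^kx$ lie in $E$ and tend to $0$, so
\[
f_0(x)=\lim\rho^{-k}f(T^kU^kx)=0.
\]
Thus $f_0$ vanishes on $E$, contrary to Zariski density.
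\end{proof}

\section{Horospherical limit points}\label{s:horo}

This section shows that the closure of a horosphere based at a horospherical point meets every periodic $AM$-orbit, and does so in a cocompact set.

\begin{theorem}\label{reach}
Let $gP$ be horospherical, and let $hzh^{-1}\in\Ga$ be loxodromic, written as in \eqref{lox}. There is a compact set $C=MC\subset AM$ such that
\[
\overline{\Ga gN}\cap hCa\neq\emptyset\quad\text{for all } a\in A.
\]
\end{theorem}

\begin{lemma}\label{contract}
Let $hzh^{-1}\in\Ga$ be loxodromic, with $z=a_um$ as in \eqref{lox}. For every compact $D\subset G$ there are compact sets $B\subset\cN$ and $C=MC\subset AM$ such that
\begin{equation}\label{key}
Da_{-ku}\subset\Ga h\,(z^kBz^{-k})\,CN\quad\text{for all integers } k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For each $x\in G$, the Zariski dense set $h^{-1}\Ga x$ meets $\cN P$. So the open sets $\ga h\cN P$, $\ga\in\Ga$, cover $G$. By compactness, $D\subset\Ga hBCN$ for some compact $B\subset\cN$ and $C=MC\subset AM$. Since $\Ga h=\Ga hz^k$ and $z^kCa_{-ku}=m^kC=C$, we get
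\[
Da_{-ku}\subset\Ga hz^kBCa_{-ku}N=\Ga h(z^kBz^{-k})CN.\qedhere
\]
\end{proof}

\begin{prop}\label{all}
If $gP$ is horospherical, there is a compact $D\subset G$ such that $\Ga gN$ meets $Da$ for every $a\in A$.
\end{prop}

\begin{proof}
By Lemma \ref{dict}, $\Ga gN$ meets each $D_0a_{-u_j}$, where $D_0$ is compact, $u_j\to\infty$, and $u_j/\|u_j\|\to w\in\inte\LL$. Choose a basis $w_1,\dots,w_r$ of $\fa$, contained in $\inte\LL$, in which all coordinates of $w$ are positive. These conditions are open. After perturbing and rescaling the $w_i$, we may therefore assume that they are Jordan projections of loxodromic elements of $\Ga$.

The union of the sets $z^kBz^{-k}$ in \eqref{key} is relatively compact. Applying Lemma \ref{contract} to $D_{i-1}\exp(-[0,1]w_i)$ for $i=1,\dots,r$ in turn, we obtain compact sets $D_1,\dots,D_r$ such that
\[
D_{i-1}a_{-tw_i}\subset\Ga D_iN\quad\text{for all real } t\ge0.
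\]
As $A$ normalizes $N$, it follows that $D_0a_{-v}\subset\Ga D_rN$ for every $v$ in the cone $\sum_i\R_{\ge0}w_i$.

Now let $v\in\fa$ be arbitrary. For large $j$, the vector $u_j+v$ lies in this cone, and so
\[
D_0a_{-u_j}=D_0a_{-(u_j+v)}a_v\subset\Ga D_ra_vN.
\]
The left side meets $\Ga gN$. Hence $D=D_r$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reach}]
Take $D$ from Proposition \ref{all}, and then $B$ and $C$ from Lemma \ref{contract}. Let $a\in A$. For every $k\ge0$, the set $\Ga gN$ meets $Da_{-ku}a$. By \eqref{key}, it also meets $h(z^kBz^{-k})Ca$. Since $z^kBz^{-k}$ shrinks to $e$ and $C$ is compact, the closure of $\Ga gN$ meets $hCa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}]
The first condition implies the third by Proposition \ref{all} and Lemma \ref{dict}. The third implies the second, and the second implies the first, by the definitions.
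\end{proof}

\section{Horospheres through periodic points}\label{s:per}

Fix an element $hzh^{-1}\in\Ga$ as in \eqref{lox}, with $z=a_um$ and $u\in\inte\LL$. Such an element exists because $\inte\LL\neq\emptyset$. The remaining step is the following.

\begin{theorem}\label{per}
We have $\overline{\Ga hN}\supset hP^\circ$.
\end{theorem}

Put
\[
\Delta=h^{-1}\Ga h,\qquad \Delta_*=\Delta\cap\cN P,\qquad H=\overline{\Delta N}\cap AM.
\]
Then $z\in\Delta$, and $\Delta_*$ is Zariski dense in $G$. Since $\overline{\Ga hN}=h\overline{\Delta N}$ is right $N$-invariant, it suffices to prove that $H\supset AM^\circ$.

\begin{lemma}\label{group}
The set $H$ is a closed subgroup of $AM$.
\end{lemma}

\begin{proof}
It is closed and contains $e$. For $p\in H$ we have $\overline{\Delta N}p=\overline{\Delta pN}\subset\overline{\Delta N}$, so $H$ is a semigroup.

The set $\Ga h$ contains $hz^{-j}\in hMa_{-ju}$ for all $j\ge1$, so $hP$ is horospherical by Lemma \ref{dict}. Theorem \ref{reach}, with $g=h$, gives a compact set $C=MC$ such that $H$ meets $Ca$ for all $a\in A$. Consequently $qH$ meets $C$ for every $q\in AM$.

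Call a non-empty closed set $I\subset H$ an ideal if $IH\subset I$. Every ideal meets the compact set $C$, so by Zorn's lemma there is a minimal ideal $I$. Fix $q\in I$. For any $p\in H$, the set $qpH$ is an ideal contained in $I$, and hence equals $I$. Thus $q\in qpH$, which means that $p^{-1}\in H$.
\end{proof}

\begin{lemma}\label{bruhat}
For every $\delta\in\Delta_*$, we have $b(\delta)\in H$.
\end{lemma}

\begin{proof}
The set $\Delta N$ contains $\cn(\delta)b(\delta)$ and is invariant under conjugation by $z$. It therefore contains
\[
(z^k\cn(\delta)z^{-k})\,(m^kb(\delta)m^{-k})
\]
for all $k$. Let $k\to+\infty$ along a sequence for which $m^k\to e$.
\end{proof}

\begin{prop}\label{A}
The group $H$ contains $A$.
\end{prop}

\begin{proof}
In $V=\fn\oplus\check\fn$, consider the set
\[
E=\{(\log n(\ga),\,\log\cn(\delta)):\ga,\delta\in\Delta_*\}.
\]
It is Zariski dense, being the image of $\Delta_*\times\Delta_*$ under a regular map from $\cN P\times\cN P$ onto $V$. Conjugation by $z^{\pm1}$ preserves $\Delta_*$ and commutes with the maps $n$ and $\cn$. Hence $E$ is invariant under $TU$, where
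\[
T=\Ad(a_{-u})|_{\fn}\oplus\Ad(a_u)|_{\check\fn},\qquad
U=\Ad(m^{-1})|_{\fn}\oplus\Ad(m)|_{\check\fn}.
\]
The eigenvalues of $T$ are the numbers $e^{-\alpha(u)}<1$, for $\alpha$ a positive root. So $T$, $U$ and $E$ satisfy the hypotheses of Lemma \ref{taylor}.

Let $\fm$ be the Lie algebra of $M$, and let $\fh\subset\fa\oplus\fm$ be that of $H$. Near $0\in V$, define the analytic map
\[
\Phi(x,y)=\log b(\exp x\,\exp y)\in\fa\oplus\fm.
\]
If $\ga,\delta\in\Delta_*$ and $n(\ga)\cn(\delta)\in\cN P$, then $\ga\delta\in\Delta_*$ and
\[
b(\ga\delta)=b(\ga)\;b\bigl(n(\ga)\cn(\delta)\bigr)\;b(\delta).
\]
By Lemmas \ref{group} and \ref{bruhat}, the middle factor lies in $H$. Since $H$ is a closed subgroup, its elements near $e$ have their logarithms in $\fh$. Thus $\Phi$ takes values in $\fh$ at all points of $E$ near $0$. Apply Lemma \ref{taylor} to $\phi\circ\Phi$, for linear forms $\phi$ vanishing on $\fh$. We conclude that $\Phi$ takes values in $\fh$ on a whole neighborhood of $0$.

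For a simple root $\alpha$, choose an $\mathfrak{sl}_2$-triple $(x_\alpha,\alpha^\vee,y_\alpha)$, where $x_\alpha\in\fg_\alpha$, $y_\alpha\in\fg_{-\alpha}$, and $\alpha^\vee\in\fa$ is the coroot \cite[Proposition 6.52]{Kn}. It integrates to a homomorphism $\SL_2(\R)\to G$. With $s=1+t^2$, the identity
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}1&0\\t/s&1\end{pmatrix}\begin{pmatrix}s&0\\0&1/s\end{pmatrix}\begin{pmatrix}1&t/s\\0&1\end{pmatrix}
\]
shows that $\Phi(tx_\alpha,ty_\alpha)=\log(1+t^2)\,\alpha^\vee$ for small $t$. Hence $\alpha^\vee\in\fh$. These coroots span $\fa$, so $A\subset H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
By Proposition \ref{A}, $H=AL$, where $L=H\cap M$ is compact. By Lemma \ref{bruhat},
\[
\Delta_*\subset\cN ALN.
\]
Each of the groups $\cN$, $A$, $L$, $N$ has the same dimension as its Zariski closure. For $L$, this is Chevalley's theorem that compact linear groups are real algebraic \cite[Chapter 3, \S4]{OV}. The Zariski closure of $\cN ALN$ therefore has dimension at most $\dim G-\dim M+\dim L$. As $\Delta_*$ is Zariski dense, $\dim L=\dim M$. Thus $L\supset M^\circ$ and $H\supset AM^\circ$.
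\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. By Theorem \ref{reach}, $hp\in\overline{\Ga gN}$ for some $p\in AM$. Since $p$ normalizes $N$ and $P^\circ$, Theorem \ref{per} gives
\[
\overline{\Ga gN}\supset\overline{\Ga hpN}=\overline{\Ga hN}\,p\supset hP^\circ p=hpP^\circ.
\]
So the closed subset $\overline{[g]N}$ of $\E_0$ contains a $P^\circ$-orbit. By minimality, it equals $\E_0$.

$(2)\Rightarrow(3)$. This holds because $\E_0M=\E$.

$(3)\Rightarrow(1)$. Let $D$ be a compact neighborhood of $g$, and recall that $u\in\inte\LL$. For each $j\ge1$ we have $[g]a_{-ju}\in\E$, so the neighborhood $Da_{-ju}$ of $ga_{-ju}$ meets $\Ga gNM$. Hence $\Ga gN$ meets $(DM)a_{-ju}$ for all $j$, and $gP\in\La_h$ by Lemma \ref{dict}.
\end{proof}

\begin{remark}
For any horospherical $gP\in\F$, whether or not it lies in $\La$, the same argument shows that $\overline{[g]N}$ contains a $P^\circ$-orbit closure $F$. The closed $P$-invariant set $FM$ contains $\E$. So $F$ meets one of the sets $\E_0m'$, $m'\in M$, and therefore contains it. This recovers the extension of Theorem \ref{main} noted in \cite[\S1]{LO}.
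\end{remark}

\begin{thebibliography}{99}

\bibitem{Be1} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem{Be2} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000), 33--48.

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CS} M. Chow and P. Sarkar, \emph{Local mixing of one-parameter diagonal flows on Anosov homogeneous spaces}, Int. Math. Res. Not. (2023); arXiv:2105.11377.

\bibitem{CG} J.-P. Conze and Y. Guivarc'h, \emph{Densit\'e d'orbites d'actions de groupes lin\'eaires et propri\'et\'es d'\'equidistribution de marches al\'eatoires}, in Rigidity in dynamics and geometry, Springer, 2002, 39--76.

\bibitem{Dal} F. Dal'bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier 50 (2000), 981--993.

\bibitem{Da} S. G. Dani, \emph{Orbits of horospherical flows}, Duke Math. J. 53 (1986), 177--188.

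\bibitem{El} R. Ellis, \emph{Distal transformation groups}, Pacific J. Math. 8 (1958), 401--405.

\bibitem{GQX} I. Grama, J.-F. Quint and H. Xiao, \emph{Strong non-arithmeticity for Zariski dense subsemigroups}, arXiv:2607.19841.

\bibitem{GR} Y. Guivarc'h and A. Raugi, \emph{Actions of large semigroups and random walks on isometric extensions of boundaries}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 40 (2007), 209--249.

\bibitem{He} G. A. Hedlund, \emph{Fuchsian groups and transitive horocycles}, Duke Math. J. 2 (1936), 530--542.

\bibitem{Kn} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{LO} O. Landesberg and H. Oh, \emph{On denseness of horospheres in higher rank homogeneous spaces}, Ergodic Theory Dynam. Systems 44 (2024); arXiv:2202.05044.

\bibitem{MS} F. Maucourant and B. Schapira, \emph{On topological and measurable dynamics of unipotent frame flows for hyperbolic manifolds}, Duke Math. J. 168 (2019), 697--747.

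\bibitem{OS} H. Oh and P. Sarkar, \emph{A dynamical proof of non-arithmeticity of Jordan spectra}, arXiv:2606.11528.

\bibitem{OV} A. L. Onishchik and E. B. Vinberg, \emph{Lie groups and algebraic groups}, Springer, 1990.

\bibitem{Ve} W. A. Veech, \emph{Minimality of horospherical flows}, Israel J. Math. 21 (1975), 233--239.

\bibitem{Wi} D. Winter, \emph{Mixing of frame flow for rank one locally symmetric spaces and measure classification}, Israel J. Math. 210 (2015), 467--507.

\end{thebibliography}

\end{document}
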